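\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{The number of clique sizes in a uniform hypergraph, to within one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n,k)$ be the largest number of distinct sizes of maximal cliques in a $k$-uniform hypergraph on $n$ vertices. Yang, Yu and Zhang determined $n-g(n,k)$ for fixed $k$ up to a multiplicative constant depending on $k$. We show that, for all $n\ge k\ge3$, it equals $\alpha_k(n)+k-4$ or $\alpha_k(n)+k-3$, where $\alpha_k$ is the $k$th function of the inverse Ackermann hierarchy. For every $k$, both values occur infinitely often. For $k=3$, the case raised by Erd\H os, we determine $g(n,3)$ exactly for all $n$ outside a set of logarithmic density zero.
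\end{abstract}

\section{Introduction}

A set of vertices in a $k$-uniform hypergraph is \emph{complete} if all its $k$-subsets are edges. A \emph{clique} is an inclusion-maximal complete set. Let $g(n,k)$ be the largest number of distinct clique sizes in a $k$-uniform hypergraph on $n$ vertices, and let $f(n,k)=n-g(n,k)$.

\subsection*{Previous results}

For graphs, the work of Moon and Moser~\cite{MM}, Erd\H os~\cite{E} and Spencer~\cite{S} gives $f(n,2)=\log_2n+O(1)$. As reported in~\cite{G}, Erd\H os constructed $3$-uniform hypergraphs with $n-\log^*n$ clique sizes and asked whether $f(n,3)$ tends to infinity. Gao~\cite{G} proved that $f(n,k)\to\infty$ for every fixed $k\ge3$.

The best previous result for general $k$ is due to Yang, Yu and Zhang~\cite{YYZ}. Let $L_2(x)=\max\{2,\log_2\max\{1,x\}\}$, and for $k\ge3$ let $L_k(x)$ be the number of iterations of $L_{k-1}$ needed to bring $x$ to a value at most $16$. They proved that
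\[
f(n,k)=\Theta_k(L_k(n))\qquad\text{for every fixed }k\ge3,
\]
crediting the case $k=3$ to Yang and Zhang. Their upper bound is $2kL_k(n)+O_k(1)$, and their lower bound has an unspecified constant factor depending on $k$. These results leave the leading constant open for every $k\ge3$.

\subsection*{New results}

Define the Ackermann hierarchy on the nonnegative integers by
\[
A_2(x)=2^x,\qquad A_k(0)=1,\qquad A_k(x+1)=A_{k-1}(A_k(x))\quad(k\ge3),
\]
and put $\alpha_k(n)=\min\{x:A_k(x)\ge n\}$. Thus $\alpha_3(n)=\log^*n$, the number of iterations of $\log_2$ needed to bring $n$ to a value at most $1$.

\begin{theorem}\label{thm:main}
For all integers $n\ge k\ge3$,
\[
\alpha_k(n)+k-4\le f(n,k)\le\alpha_k(n)+k-3.
\]
For all $k,j\ge3$, the upper bound is attained at $n=A_k(j)$ and the lower bound is attained at $n=A_k(j)+1$.
\end{theorem}

In particular, $f(n,3)\in\{\log^*n-1,\log^*n\}$. The upper bound in this case is the one attributed to Erd\H os, and our lower bound shows that it is optimal to within one. For $k\ge4$ both bounds are new. Theorem~\ref{thm:main} does not require $k$ to be fixed, so we can also optimize over the uniformity.

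\begin{corollary}\label{cor}
\textup{(a)} For all $n\ge k\ge3$, we have $L_k(n)+k-2\le f(n,k)\le L_k(n)+k$.

\textup{(b)} Let $\alpha(n)=\min\{k\ge3:A_k(3)\ge n\}$ be the inverse Ackermann function. For $n\ge5$,
\[
\max_{3\le k\le n}g(n,k)\in\{n-\alpha(n),\ n-\alpha(n)+1\}.
\]
\end{corollary}

For $k=3$ we can usually decide between the two values. Define
\[
P_0=1,\qquad P_{j+1}=P_j\bigl(2^{P_j+1}+1\bigr),
\]
so that $P_1=5$, $P_2=325$ and $P_3=325(2^{326}+1)$.

\begin{theorem}\label{thm:three}
If $t\ge3$ and $P_{t-1}+t<n\le P_t/20$, then $g(n,3)=n-t-1$.
\end{theorem}

For example, $g(n,3)=n-4$ whenever $329\le n\le10^{99}$. The integers $n\ge329$ not covered by Theorem~\ref{thm:three} lie in the windows $P_t/20<n\le P_t+t+1$. The sum of $1/n$ over each window is $O(1)$, and only $O(\log^*x)$ windows begin below $x$. So these integers have logarithmic density zero.

\subsection*{Method and credit}

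We work with complements of cliques, which are minimal transversals, and we allow non-uniform set systems. The lower bound on $f$ rests on an exact bound in rank $3$ (Proposition~\ref{prop:rank3}) and a reduction from rank $k$ to rank $k-1$ that is applied at most once per vertex of a smallest transversal (Lemma~\ref{lem:reduce}). Ordering the cliques by size, and merging several branches in order to use induction, are ideas of Gao~\cite{G}. Recording the first clique that contains each vertex of a smallest transversal comes from~\cite{YYZ}.

Our constructions use the binary construction of Moon and Moser, and selector vertices and sumsets as in~\cite{YYZ}. The main change for Theorem~\ref{thm:main} is that the selectors exclude one another and act on a common vertex set, so each costs only one clique size. For Theorem~\ref{thm:three} we also use Spencer's idea~\cite{S} of reusing the vertices of the binary construction to produce the small cliques. All proofs are self-contained.

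\section{Preliminaries}

Intervals $[a,b]$ consist of integers. By induction, each $A_k$ is strictly increasing and takes only powers of $2$ as values. Moreover,
\begin{equation}\label{eq:ack}
A_k(1)=2,\qquad A_k(2)=4,\qquad A_k(x)\ge2^x,\qquad A_k(3)=A_{k-1}(4)\ge2^{k+1}\quad(k\ge3).
\end{equation}
We also have $P_{j+1}\ge5P_j$, and hence $P_j\ge5^j\ge j+1$.

A \emph{system} is a family $\F$ of subsets, called \emph{members}, of a finite vertex set. It has \emph{rank at most $k$} if every member has at most $k$ vertices. A \emph{transversal} is a set meeting every member, and an \emph{independent set} is a set containing no member. The minimal transversals are the complements of the maximal independent sets. The \emph{spectrum} of $\F$ is the set of sizes of its minimal transversals. Adding isolated vertices does not change the spectrum. The minimal transversals of a vertex-disjoint union of systems are the unions of one minimal transversal from each system.

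For $t\ge1$, a \emph{$t$-sequence} of $\F$ is a sequence $D_0,\dots,D_{r-1}$ of distinct minimal transversals with $|D_i|\le t+i$ for all $i$. Let $R_k(t)$ be the supremum of the lengths of $t$-sequences in systems of rank at most $k$. It is nondecreasing in $t$.

For $1\le a\le b$, call $[a,b]$ \emph{$k$-realizable} if it is contained in the spectrum of a system of rank at most $k$ on $b+k-1$ vertices.

\begin{lemma}\label{lem:translate}
Let $n\ge k\ge3$.
\begin{enumerate}
\item[(a)] The number $t=f(n,k)-k+2$ satisfies $t\ge1$ and $n\le R_k(t)+t+k-2$.
\item[(b)] If $[t,n-k+1]$ is $k$-realizable, then $f(n,k)\le t+k-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a hypergraph with $r=g(n,k)$ clique sizes. Its cliques are the maximal independent sets of its system of non-edges, and each has at least $k-1$ vertices. So this system has minimal transversals with $|D_0|<\dots<|D_{r-1}|\le n-k+1$. Hence
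\[
|D_i|\le n-k+1-(r-1-i)=t+i.
\]
If $t\le0$, then $D_0=\emptyset$, so $r=1$ and $t=n-k+1\ge1$, a contradiction. Thus $t\ge1$ and $r\le R_k(t)$. Finally, $n=r+t+k-2$.

(b) Take a system realizing the interval, and let $H$ be the hypergraph of its independent $k$-sets. Let $I$ be a maximal independent set with $|I|\ge k-1$. Then $I$ is complete in $H$. If $v\notin I$, then $I\cup\{v\}$ contains a member, which extends to a $k$-subset of $I\cup\{v\}$. That subset is a non-edge of $H$. So $I$ is a clique, and $H$ has cliques of all sizes in $[k-1,n-t]$.
\end{proof}

\section{Bounding the length of a $t$-sequence}

Let $D_0,\dots,D_{r-1}$ be a $t$-sequence of a system $\F$ of rank at most $k$ on $V$, where $k\ge3$. Put $\delta=t-|D_0|\ge0$ and
\[
S_i=D_0\setminus D_i,\qquad C_i=D_i\setminus D_0,\qquad U_i=S_0\cup\dots\cup S_i,\qquad\lambda_i=\delta+|U_i|.
\]
The pairs $(S_i,C_i)$ are distinct, and $S_i\ne\emptyset$ for $i\ge1$ by minimality of $D_i$. The numbers $\lambda_i$ are nondecreasing and at most $t$. Since $|D_i|=|D_0|-|S_i|+|C_i|$, we have
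\begin{equation}\label{eq:C}
|C_i|\le i+\delta+|S_i|\le i+\lambda_i.
\end{equation}

For $S\subseteq D_0$ and $p\in D_0$, define systems on $V\setminus D_0$ by
\begin{align*}
\F_S&=\{e\setminus D_0:e\in\F,\ e\cap D_0\subseteq S\},\\
\G_p&=\{e\setminus\{p\}:e\in\F,\ |e|=k,\ e\cap D_0=\{p\}\}.
\end{align*}
We use two facts.
\begin{enumerate}
\item[(F1)] $\F_S$ has rank at most $k-1$, and its members of size $k-1$ form $\bigcup_{p\in S}\G_p$.
\item[(F2)] $C_i$ is a minimal transversal of $\F_{S_i}$.
\end{enumerate}
The first holds because every member of $\F$ meets $D_0$. The second holds because a set $C\subseteq V\setminus D_0$ is a transversal of $\F_S$ exactly when $(D_0\setminus S)\cup C$ is a transversal of $\F$.

\subsection{Rank three}

The following bound is attained, by Lemma~\ref{lem:product} below.

\begin{proposition}\label{prop:rank3}
For all $t\ge1$, we have $R_3(t)\le P_t$.
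\end{proposition}

\begin{proof}
Let $k=3$, and let $\tau(S)$ be the vertex cover number of the graph $\bigcup_{p\in S}\G_p$. The function $\tau$ is monotone and subadditive, and $\tau(S_i)\le|C_i|$ by (F1) and (F2).

Let $K$ be a minimum vertex cover of $\bigcup_{p\in S}\G_p$. Every member of $\F_S$ has at most one vertex outside $K$. If $C$ is a minimal transversal of $\F_S$, then $C\setminus K$ therefore consists exactly of the outside vertices of the members missed by $C\cap K$. So $C\cap K$ determines $C$, and $\F_S$ has at most $2^{\tau(S)}$ minimal transversals. Writing
\[
Z(U)=\sum_{S\subseteq U}2^{\tau(S)},
\]
we obtain
\begin{equation}\label{eq:count}
i+1\le Z(U_i)\qquad(0\le i<r).
\end{equation}
A subset of $U\cup S$ that is not contained in $U$ is the union of a subset of $S$ not contained in $U$ and a subset of $U\setminus S$. Hence
\begin{equation}\label{eq:Z1}
Z(U\cup S)\le Z(U)+\bigl(2^{|S|}-2^{|S\cap U|}\bigr)2^{\tau(S)}Z(U\setminus S).
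\end{equation}
Applying this with $S\setminus U$ in place of $S$ also gives
\begin{equation}\label{eq:Z2}
Z(U\cup S)\le Z(U)\Bigl(1+\bigl(2^{|S\setminus U|}-1\bigr)2^{\tau(S)}\Bigr).
\end{equation}

We claim that for each $i$, with $j=\lambda_i$, at least one of the following holds:
\begin{enumerate}
\item[(A)] $\delta=0$, and $U_i$ can be listed as $p_1,\dots,p_j$ with $\tau(\{p_l\})\le P_{l-1}+1$ for all $l$;
\item[(B)] $Z(U_i)\le P_j-j-1$.
\end{enumerate}
In case (A), subadditivity gives, for every $Y\subseteq U_i$,
\begin{equation}\label{eq:A}
Z(Y)\le\prod_{p_l\in Y}\bigl(1+2^{P_{l-1}+1}\bigr)=\prod_{p_l\in Y}\frac{P_l}{P_{l-1}}\le5^{-|U_i\setminus Y|}P_j.
\end{equation}
So $Z(U_i)\le P_j\le P_t$ in both cases, and the proposition follows from the claim and \eqref{eq:count}.

We prove the claim by induction on $i$. We have $U_0=\emptyset$ and $Z(U_0)=1$, so (A) holds if $\delta=0$ and (B) holds if $\delta\ge1$. For $i\ge1$, write
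\[
U=U_{i-1},\quad j=\lambda_{i-1},\quad P=P_j,\quad S=S_i,\quad s=|S\setminus U|,\quad a=|S\cap U|.
\]
Then $\lambda_i=j+s$, and we may assume $s\ge1$. By induction $Z(U)\le P$. By \eqref{eq:C} and \eqref{eq:count},
\begin{equation}\label{eq:tau}
\tau(S)\le Z(U)+\delta+a+s\le Z(U)+j+s.
\end{equation}

\emph{Case 1: $s\ge2$.} Put $Q=P_{j+s-1}$. Then $Q\ge5^{s-1}P\ge(2s+1)P\ge3P+2s-2$. Using \eqref{eq:Z2}, \eqref{eq:tau}, $j\le P-1$ and $P\le2^{P-1}$, we get
\[
Z(U_i)\le P\,2^{P+j+2s}\le2^{3P+2s-2}\le2^Q.
\]
Since $j+s+1\le2^Q$ and $2^{Q+1}\le P_{j+s}$, (B) holds at $i$.

\emph{Case 2: $s=1$ and \textup{(B)} holds at $i-1$.} Now $\tau(S)\le P$, so \eqref{eq:Z2} gives
\[
Z(U_i)\le P(1+2^P)=P_{j+1}-P2^P\le P_{j+1}-j-2.
\]
Thus (B) holds at $i$.

\emph{Case 3: $s=1$ and \textup{(A)} holds at $i-1$.} Now $\tau(S)\le P+a+1$. If $a=0$, then $S$ is a single new vertex and (A) holds at $i$. If $a\ge1$, then $j\ge1$ and $P\ge5$. By \eqref{eq:Z1} and \eqref{eq:A},
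\[
Z(U_i)\le P+2^a\,2^{P+a+1}\,5^{-a}P\le P_{j+1}-\tfrac15P\,2^{P+1}\le P_{j+1}-j-2.
\]
Thus (B) holds at $i$.
\end{proof}

\subsection{Higher rank}

For $1\le j\le t$, let $x_j$ be the number of indices $i$ with $\lambda_i\le j$. These are the indices $i<x_j$, and $x_t=r$.

\begin{lemma}\label{lem:reduce}
We have $x_1\le1+R_{k-1}(2)$. For $2\le j\le t$, either $x_j=x_{j-1}$ or
\[
x_j\le2^j+R_{k-1}\bigl(4^j(x_{j-1}+j)-2\bigr).
\]
\end{lemma}

\begin{proof}
If $x_1\ge2$, the sets $S_i$ with $1\le i<x_1$ all equal the same singleton $\{p\}$. By \eqref{eq:C} and (F2), the sets $C_1,\dots,C_{x_1-1}$ form a $2$-sequence of $\F_{\{p\}}$. This proves the first bound.

Let $j\ge2$ and suppose that $x:=x_{j-1}<x_j$. Put $U=U_x$. We have $\lambda_i=j$ for $x\le i<x_j$, so $|U|\le j$ and $S_i\subseteq U$ for all $i<x_j$. Each $p\in U$ lies in some $S_i$ with $i\le x$. The corresponding set $C_i$ is a transversal of $\G_p$ of size at most $x+j$. Taking one such set for each $p$ gives a transversal $E$ of $\bigcup_{p\in U}\G_p$ with $|E|\le j(x+j)$.

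For $S\subseteq U$, form $\F_S^+$ from $\F_S$ by adding one new vertex $z$ to every member of size at most $k-2$. The rank is still at most $k-1$. By (F1), $E\cup\{z\}$ is a transversal of $\F_S^+$, so it contains a minimal transversal $B_S$. A set avoiding $z$ is a transversal of $\F_S^+$ exactly when it is a transversal of $\F_S$. Hence $C_i$ is a minimal transversal of $\F_{S_i}^+$.

Let $\F^*$ be the union of vertex-disjoint copies of the at most $2^j$ systems $\F_S^+$ with $S\subseteq U$. For $i<x_j$, let $D_i^*$ consist of $C_i$ in the copy indexed by $S_i$, together with $B_S$ in the copy indexed by $S$ for every $S\ne S_i$. This is a minimal transversal of $\F^*$, and
\[
|D_i^*|\le2^j(|E|+1)+i+j.
\]
Discard the indices $i$ with $C_i=B_{S_i}$. There are at most $2^j$ of them. Each remaining $D_i^*$ differs from $\bigsqcup_SB_S$ in exactly one copy, so it determines $(S_i,C_i)$. The remaining sets are therefore distinct. Renumbering them from $0$ decreases each index by at most $2^j$, so they form a $t'$-sequence with
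\[
t'=2^j\bigl(j(x+j)+2\bigr)+j.
\]
Thus $x_j\le2^j+R_{k-1}(t')$. Finally, $j+2\le2^j$ gives
\[
t'+2\le2^j\bigl(j(x+j)+3\bigr)\le2^j(j+2)(x+j)\le4^j(x+j).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:R}
If $k\ge3$, $t\ge1$ and $(k,t)\ne(3,1)$, then
\[
4^{t+1}\bigl(R_k(t)+t+1\bigr)\le A_k(t+2).
\]
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=3$, by Proposition~\ref{prop:rank3} it suffices to show that
\begin{equation}\label{eq:P}
4^{t+1}(P_t+t+1)\le A_3(t+2)\qquad(t\ge2).
\end{equation}
For $t=2$ this reads $64\cdot328\le65536$. If it holds for $t$, then $P_{t+1}\le2^{2P_t+2}$ gives
\[
4^{t+2}(P_{t+1}+t+2)\le2^{2P_t+3t+8}\le2^{A_3(t+2)}=A_3(t+3).
\]

Now let $k\ge4$ and take any $t$-sequence. Since $x_t=r$, it suffices to prove by induction on $j$ that
\[
4^{j+1}(x_j+j+1)\le A_k(j+2)\qquad(1\le j\le t).
\]
For $j=1$, Lemma~\ref{lem:reduce} and the case $(k-1,2)$ give
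\[
16(x_1+2)\le16\bigl(R_{k-1}(2)+3\bigr)\le A_{k-1}(4)=A_k(3).
\]
For $j\ge2$, put $m=A_k(j+1)$. By induction,
\[
m\ge4^j(x_{j-1}+j)\ge x_{j-1}+2^j+j+2.
\]
Both alternatives of Lemma~\ref{lem:reduce} therefore imply $x_j+j+1\le R_{k-1}(m-2)+m-1$. Also $m-2\ge j\ge2$. The case $(k-1,m-2)$ now gives
\[
4^{j+1}(x_j+j+1)\le4^{m-1}\bigl(R_{k-1}(m-2)+m-1\bigr)\le A_{k-1}(m)=A_k(j+2).\qedhere
\]
\end{proof}

\section{Constructions for every uniformity}

\begin{lemma}\label{lem:sums}
Let $h,\Delta\ge1$ and $0\le\sigma\le(2^h-1)\Delta$ be integers. There are nonnegative integers $a_1,\dots,a_h$ with sum $\sigma$ whose subset sums, in increasing order, have consecutive differences at most $\Delta$.
\end{lemma}

\begin{proof}
Take $a_i=\min\{2^{i-1}\Delta,\ \sigma-a_1-\dots-a_{i-1}\}$. These numbers have sum $\sigma$ and satisfy $a_i\le\Delta+a_1+\dots+a_{i-1}$. The assertion about subset sums follows by induction on $i$.
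\end{proof}

A forest of $h$ stars with $a_1+1,\dots,a_h+1$ leaves has spectrum $\{h+\sum_{i\in T}a_i:T\subseteq[1,h]\}$. Taking $\Delta=1$ in Lemma~\ref{lem:sums}, we obtain the following.
\begin{enumerate}
\item[($*$)] If $0\le\sigma<2^h$, there is a forest of $h$ stars, with $h+\sigma$ leaves in total, whose spectrum is $[h,h+\sigma]$.
\end{enumerate}

\begin{lemma}\label{lem:graph}
Let $h=\lceil a/2\rceil$. If $1\le a\le b\le2^h+2a-h-1$, then $[a,b]$ is $2$-realizable. In particular, this holds if $1\le a\le b\le2^{a/2}$.
\end{lemma}

\begin{proof}
Let $W$ be an independent set of $w=b+1-a$ vertices. It suffices to add $a$ vertices so that the resulting graph has maximal independent sets of all sizes in $[1,w]$.

If $w\le a+1$, add pairwise adjacent vertices $z_1,\dots,z_a$, where $z_i$ is adjacent to all but $\min\{i,w\}-1$ vertices of $W$. Then $W$ is a maximal independent set, and so is each $z_i$ together with its non-neighbours. This gives all the required sizes.

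Otherwise put $c=a-h$ and $\sigma=w-c-1$. Then $0\le\sigma<2^h$, and $h+\sigma\le w$ because $h\le c+1$. Place the forest from ($*$) with its leaves in $W$ and with $h$ new vertices as centres. The maximal independent sets of this graph have exactly the sizes in $[c+1,w]$. Now add $z_1,\dots,z_c$, where $z_i$ is adjacent to every other vertex except for $i-1$ vertices of $W$. The old maximal independent sets have more than $c$ vertices, so they remain maximal. Each $z_i$, together with its non-neighbours, is a maximal independent set of size $i$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $k\ge3$ and $t,c\ge1$. Suppose that $[2,c]$ is covered by the spectra of at most $t$ systems, each of rank at most $k-1$ and with at most $c+k-2$ vertices. Then $[t,t+c-1]$ is $k$-realizable. In particular, this holds if $[2,c]$ is a union of at most $t$ intervals that are $(k-1)$-realizable.
\end{lemma}

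\begin{proof}
If $c=1$, take $t$ singleton members and $k-1$ isolated vertices. Let $c\ge2$. Discard any system with no members, repeat systems and add isolated vertices as necessary. We may then assume that the systems are $\G_1,\dots,\G_t$, all nonempty and all on the same set of $c+k-2$ vertices. Add new vertices $p_1,\dots,p_t$ and put
\[
\F=\bigl\{\{p_i,p_j\}:i\ne j\bigr\}\cup\bigl\{e\cup\{p_i\}:1\le i\le t,\ e\in\G_i\bigr\}.
\]
This system has rank at most $k$ and has $(t+c-1)+k-1$ vertices. The set $\{p_1,\dots,p_t\}$ is a minimal transversal of size $t$. If $C$ is a minimal transversal of $\G_i$, then $C\cup\{p_j:j\ne i\}$ is a minimal transversal of $\F$ of size $|C|+t-1$. These sets give all sizes in $[t+1,t+c-1]$.
\end{proof}

\begin{lemma}\label{lem:base}
Put $M_1=4$, $M_2=15$ and $M_t=A_3(t+1)^2$ for $t\ge3$. If $1\le t\le b\le M_t$, then $[t,b]$ is $3$-realizable.
\end{lemma}

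\begin{proof}
We apply Lemma~\ref{lem:glue} with $c=b-t+1$. If $c\le73$, intersect $[2,c]$ with $[2,4]$, $[5,14]$ and $[15,73]$. At most $t$ of the pieces are nonempty, and each nonempty piece is $2$-realizable by Lemma~\ref{lem:graph}.

If $c\ge74$, then $t\ge3$. By ($*$), the intervals $[2,5]$ and $[6,69]$ are spectra of forests on $7$ and $75$ vertices, and $75\le c+1$. Put $y_2=69$ and $y_i=M_i$ for $i\ge3$. For $i\ge3$ we have $y_{i-1}\ge4A_3(i)$, and so $y_i=2^{2A_3(i)}\le2^{y_{i-1}/2}$. By Lemma~\ref{lem:graph}, each nonempty interval $[y_{i-1}+1,y_i]\cap[2,c]$ with $3\le i\le t$ is $2$-realizable. These intervals cover $[70,c]$, so at most $t$ systems are used in all.
\end{proof}

\begin{proposition}\label{prop:construct}
If $k\ge3$ and $1\le t\le b<A_k(t+1)$, then $[t,b]$ is $k$-realizable.
\end{proposition}

\begin{proof}
The case $k=3$ follows from Lemma~\ref{lem:base}. Let $k\ge4$ and $c=b-t+1$. The interval $[2,c]$ is the union of the pieces
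\[
[A_k(i),A_k(i+1)-1]\cap[2,c]\qquad(1\le i\le t).
\]
A nonempty piece has left endpoint $a=A_k(i)$ and right endpoint less than $A_{k-1}(a)$. It is therefore $(k-1)$-realizable by induction on $k$. Apply Lemma~\ref{lem:glue}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that
\begin{equation}\label{eq:lower}
n<A_k\bigl(f(n,k)-k+4\bigr).
\end{equation}
Put $t=f(n,k)-k+2$. By Lemma~\ref{lem:translate}(a), $t\ge1$ and $n\le R_k(t)+t+k-2$. If $(k,t)=(3,1)$, Proposition~\ref{prop:rank3} gives $n\le7<A_3(3)$. Otherwise Proposition~\ref{prop:R} and \eqref{eq:ack} give
\[
n\le\tfrac1{16}A_k(t+2)+k-3<A_k(t+2).
\]
This proves \eqref{eq:lower}, and hence $f(n,k)\ge\alpha_k(n)+k-4$.

Next we show that
\begin{equation}\label{eq:upper}
f(n,k)\le j+k-3\qquad\text{whenever }j\ge2\text{ and }k\le n\le A_k(j)+1.
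\end{equation}
Here $b=n-k+1<A_k(j)$. If $b\ge j-1$, apply Proposition~\ref{prop:construct} and Lemma~\ref{lem:translate}(b) with $t=j-1$. If $b<j-1$, then $f(n,k)\le n-1<j+k-3$. This proves \eqref{eq:upper}. Taking $j=\alpha_k(n)\ge2$ gives the upper bound of the theorem.

Finally let $j\ge3$. For $n=A_k(j)$, \eqref{eq:lower} gives $f(n,k)\ge j+k-3=\alpha_k(n)+k-3$. For $n=A_k(j)+1$, \eqref{eq:upper} gives $f(n,k)\le j+k-3=\alpha_k(n)+k-4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Put $\Lambda_2(y)=2^y$. For $k\ge3$, put $\Lambda_k(0)=16$ and $\Lambda_k(y+1)=\Lambda_{k-1}(\Lambda_k(y))$. By the definition of $L_k$, for $k\ge3$ and integers $y\ge0$ we have $L_k(x)\le y$ exactly when $x\le\Lambda_k(y)$. Clearly $\Lambda_3(y)=A_3(y+3)$. For $k\ge4$,
\[
A_k(y+2)\le\Lambda_k(y)\le A_k(y+3)-4.
\]
This holds at $y=0$ by \eqref{eq:ack}. It passes from $y$ to $y+1$ because, by induction on $k$,
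\[
A_{k-1}(z)\le\Lambda_{k-1}(z)\le A_{k-1}(z+3)\le A_{k-1}(z+4)-4.
\]
Hence $L_k(n)+2\le\alpha_k(n)\le L_k(n)+3$ for all $n,k\ge3$, and (a) follows from Theorem~\ref{thm:main}.

(b) For $k=\alpha(n)$ we have $k\le n$ and $\alpha_k(n)\le3$, so $f(n,k)\le\alpha(n)$. Conversely, let $3\le k\le n$ and $j=\alpha_k(n)$. Then $j\ge3$, since $n\ge5$. For $x\ge3$ and $l\ge3$ we have $A_{l+1}(x-1)\ge x+1$, and so $A_{l+1}(x)\ge A_l(x+1)$. Therefore $n\le A_k(j)\le A_{k+j-3}(3)$. This gives $\alpha(n)\le k+j-3\le f(n,k)+1$.
\end{proof}

\section{Exact values for triple systems}

\begin{lemma}\label{lem:product}
For each $s\ge1$ there is a $3$-uniform system with spectrum $[s,s+P_s-1]$ on $s+P_s-1+u$ vertices, where $1\le u\le P_s$. In particular, $R_3(s)=P_s$.
\end{lemma}

\begin{proof}
For $0\le l<s$, take a forest of $P_l+1$ stars having $1+2^iP_l$ leaves for $0\le i\le P_l$. Add one new vertex $p_l$ to all its edges. The minimal transversals of the resulting system are $\{p_l\}$ and those of the forest. Its spectrum is therefore
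\[
\{1+vP_l:0\le v\le2^{P_l+1}\}=\{1+vP_l:0\le v<P_{l+1}/P_l\}.
\]
By mixed-radix expansion, the disjoint union of these $s$ systems has spectrum $[s,s+P_s-1]$. The set of all leaves is a largest minimal transversal. It omits $u=\sum_{l<s}(P_l+2)$ vertices, and $u\le3\sum_{l<s}P_l\le P_s$. The last assertion follows from Proposition~\ref{prop:rank3}.
\end{proof}

These systems have no very small maximal independent sets. To create such sets, we modify the last forest at the cost of four of its stars.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $P=P_{t-1}\ge325$. If $f(n,3)\le t$, then Lemma~\ref{lem:translate}(a) and Proposition~\ref{prop:rank3} give $n\le P+t$, contrary to the hypothesis. So $f(n,3)\ge t+1$. By Lemma~\ref{lem:translate}(b), it remains to show that $[t,n-2]$ is $3$-realizable.

By \eqref{eq:P}, $64P\le A_3(t+1)$, so Lemma~\ref{lem:base} covers $n\le40P^2$. Assume from now on that $40P^2<n\le P_t/20$.

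\medskip\noindent\emph{Parameters.}
Let $\F'$, on the vertex set $V'$, be the system of Lemma~\ref{lem:product} with $s=t-1$. Its spectrum is $[t-1,t+P-2]$, and $|V'|=t+P-2+u$ with $1\le u\le P$. Choose the integer $\ell$ with $16P\le2^\ell<32P$, and put
\[
B=2^\ell P,\qquad h=P-3-\ell,\qquad y=P(2P+1),\qquad\Delta=B-y.
\]
Since $P\ge325$, we have $h\ge P/2$ and $\binom h2\ge2P$. Also $y\le3P^2\le\frac3{16}B$, so
\[
2^h\Delta\ge\tfrac{13}{16}\,2^{P-3}P=\tfrac{13}{256}\,P\,2^{P+1}\ge P_t/20\ge n.
\]
Put
\[
n_0=t+u+2P-3+B+y,\qquad\sigma=n-n_0.
\]
Then $\Delta\le n_0\le4P+35P^2\le40P^2$, and hence $0\le\sigma\le(2^h-1)\Delta$. Choose $a_1,\dots,a_h$ by Lemma~\ref{lem:sums}.

\medskip\noindent\emph{The construction.}
Define a bipartite graph $G_0$, disjoint from $V'$, as follows. Take $\ell$ \emph{low} stars with $1+2^iP$ leaves $(0\le i<\ell)$ and $h$ \emph{high} stars with $1+a_i$ leaves $(1\le i\le h)$. Let $X=\{v_1,\dots,v_h\}$ be the set of high centres. Choose distinct pairs $T_1,\dots,T_{2P}\subseteq X$. Add disjoint sets $Y_1,\dots,Y_{2P}$ of new vertices with $|Y_j|=j$, and join each vertex of $Y_j$ to all of $X\setminus T_j$. The union $Y$ of these sets has size $y$. The graph $G_0$ has $2(P-3)+(B-P)+\sigma+y$ vertices.

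Extend $G_0$ to a graph $G$ by adding the vertices of $V'$ and four vertices $z_0,z_1,z_2,z_3$. Join each $z_i$ to every other vertex of $G$, with these exceptions: $z_1$ is not joined to $Y_1$, $z_2$ is not joined to $Y_2$, and $z_3$ is not joined to $X\cup Y$. Add no other edges. Finally, take a new vertex $p$ and put
\[
\F=\F'\cup\{e\cup\{p\}:e\in E(G)\}.
\]
This is a $3$-uniform system on $|V'|+|V(G_0)|+5=n_0+\sigma=n$ vertices. We show that its spectrum contains $[t,n-2]$.

\medskip\noindent\emph{Small transversals.}
If $D'$ is a minimal transversal of $\F'$, then $D'\cup\{p\}$ is a minimal transversal of $\F$. This gives all sizes in $[t,t+P-1]$.

\medskip\noindent\emph{The middle range.}
If $D'$ is as above and $C$ is a minimal vertex cover of $G_0$, then
\begin{equation}\label{eq:middle}
D'\cup C\cup\{z_0,z_1,z_2,z_3\}
\end{equation}
is a minimal transversal of $\F$. Indeed, the vertices of $D'$ and $C$ are needed by minimality of these sets. Each $z_i$ is needed for the member $\{p,z_i,v\}$, where $v$ is any vertex of the nonempty set $V'\setminus D'$.

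For a set $T$ of centres, let $N(T)$ be its neighbourhood in $G_0$. Let $C$ consist of $N(T)$ and the centres outside $T$. This is a vertex cover of $G_0$. It is minimal, because each vertex of $N(T)$ has a neighbour in $T$, and each centre outside $T$ has a leaf outside $C$. Writing $T'=T\cap X$, we have
\[
|C|=P-3+mP+\phi(T'),\qquad\text{where}\quad\phi(T')=\sum_{v_i\in T'}a_i+|N(T')\cap Y|.
\]
Here $m$ takes every value in $[0,2^\ell-1]$ as the low centres in $T$ vary. Varying $D'$ as well, we see that for each $T'\subseteq X$ the sets \eqref{eq:middle} have all sizes in
\[
t+P+\phi(T')+[0,B-1].
\]
Order the subsets $T'\subseteq X$ by the value of $\sum_{v_i\in T'}a_i$, with $\emptyset$ first and $X$ last. Along this order, $\phi$ starts at $0$, ends at $\sigma+y$, and increases by at most $\Delta+y=B$ at each step. So the spectrum contains
\[
[t+P,\ t+P+\sigma+y+B-1]=[t+P,\ n-(u+P-2)]\supseteq[t+P,\ n-2P].
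\]

\medskip\noindent\emph{Large transversals.}
The sets $\{z_0\}$, $\{z_1\}\cup Y_1$ and $\{z_2\}\cup Y_2$ are maximal independent sets of $G$. So is $\{z_3\}\cup T_j\cup Y_j$ for each $1\le j\le2P$. Indeed, each vertex of $X\setminus T_j$ has a neighbour in $Y_j$, each vertex of $Y_i$ with $i\ne j$ has a neighbour in $T_j\setminus T_i$, and all remaining vertices are adjacent to $z_3$. All these sets avoid $V'$, so adding $p$ to them gives maximal independent sets of $\F$. Their sizes fill $[2,2P+4]$. Hence the spectrum contains $[n-2P-4,n-2]$.

\medskip
The three ranges together cover $[t,n-2]$, which completes the proof.
\end{proof}

\end{document}
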